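\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{\mathbf r}
\newcommand{\zz}{\mathbf z}
\newcommand{\XX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Exact Domain Structures of Dilute Trapped Bose Gases of Atoms and Molecules with a Homonuclear Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground-state domain structures of a trapped gas of two bosonic atomic species, one of which forms molecules through a narrow Feshbach resonance. Starting from the quantum Hamiltonian, we prove that the atom-molecule Gross-Pitaevskii functional gives the exact energy in the dilute limit, for arbitrary repulsive couplings and without a miscibility condition. For large traps we solve the model of Shibato, Nishimura, Watanabe, and Suzuki, who found two domain structures numerically. Apart from one degenerate value of the molecular repulsion, exactly nine structures occur: five below that value and five above it, with one in common. They include two quadruple-domain structures and structures in which the molecules form the outer shell. The densities of the quantum ground state converge to these profiles in traps of general shape.
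\end{abstract}

\maketitle

\section{Introduction}

Feshbach resonances give experimental control over both the interactions and the chemical composition of cold atomic gases. They have been used to separate two Bose-Einstein condensates (BECs) in space~\cite{Papp,Tojo} and to turn an atomic BEC into a molecular one~\cite{Chin}. When both effects are present, the molecules modify the atomic interaction and also compete with the atoms for space in the trap.

Shibato, Nishimura, Watanabe, and Suzuki~\cite{SNWS} studied this competition for two atomic species, $a$ and $b$, and molecules $m$ made of two $a$ atoms. They replaced the field operators by classical fields and identified three possible phases, which we denote by
\begin{equation}
\ph A=(a,m),\qquad \ph M=(m),\qquad \ph B=(b).
\end{equation}
Their numerical solutions in a spherical trap show two structures. Read from the center outward, these are the double domain $\ph{AB}$ and the triple domain $\ph{MAB}$.

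Without the $b$ atoms, the uniform mean-field problem is well understood~\cite{Timmermans,RPW,Romans,RWP,Basu,Chen}. In particular, the first-order lines and tricritical points between $\ph A$ and $\ph M$ are known, and Ref.~\cite{RWP} points out that phase boundaries become shells in a trap. Thomas-Fermi profiles of this two-component gas were examined in Ref.~\cite{TFAM}, and phase separation at a heteronuclear resonance in Ref.~\cite{Zhou}. These works start from classical fields or from expansions around them.

For a gas without reactions, the classical field description is a theorem. The energy of the dilute gas was established by Dyson~\cite{Dyson} and by Lieb and Yngvason~\cite{LY}, and the Gross-Pitaevskii functional was derived in Refs.~\cite{LSY,LS,NRS}. Michelangeli, Nam, and Olgiati~\cite{MNO} extended the derivation to two species, assuming miscibility or uniqueness of the minimizer. These proofs keep the number of each species fixed. We know of no corresponding ground-state theorem with atom-molecule conversion.

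Our aim is to find all the domain structures of the model of Ref.~\cite{SNWS} in a large trap and to show that the quantum ground state has them. Theorem~\ref{T1} derives the classical field energy from the Hamiltonian in the dilute limit, for traps of any size. Theorem~\ref{T2} gives the complete list of structures.

Two observations make this possible. First, the conversion term and the atomic repulsion combine into a square, so the methods for repulsive gases can be adapted to them. Second, the pressure of phase $\ph A$ is more convex in the chemical potential than that of phase $\ph B$, which confines the $b$ atoms to a single shell.

Section~\ref{S2} defines the model and states the limit theorem. Section~\ref{S3} presents the domain structures. Section~\ref{S4} derives the effective interactions from the Hamiltonian, and section~\ref{S5} gives a summary and open problems. The remaining proofs are in the appendices.

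\section{Formulation}\label{S2}

We set $\hbar=m_a=1$, so that $m_m=2$, and leave $m_b>0$ arbitrary. With boson fields $\psi_\alpha$, $\alpha=a,b,m$, and the kinetic energy $T=\sum_\alpha(2m_\alpha)^{-1}\int\nabla\psi_\alpha^\dagger\cdot\nabla\psi_\alpha$, the Hamiltonian is
\begin{align}
H={}&T+\sum_\alpha\int d\rr\,V_\alpha(\rr/L)\,\psi_\alpha^\dagger\psi_\alpha+\Delta_0N_m
+\frac12\sum_{\alpha,\beta}\iint d\rr\,d\rr'\,v^\eps_{\alpha\beta}(\rr-\rr')\,
\psi_\alpha^\dagger(\rr)\psi_\beta^\dagger(\rr')\psi_\beta(\rr')\psi_\alpha(\rr)\nonumber\\
&+\iint d\rr\,d\rr'\,w^\eps(\rr-\rr')\Big[\psi_m^\dagger\big(\tfrac{\rr+\rr'}2\big)\psi_a(\rr)\psi_a(\rr')+\text{h.c.}\Big].
\label{H}
\end{align}
It conserves $N_{at}=N_a+2N_m$ and $N_b$. We write $E$ for its lowest energy at fixed $N_{at}$ and $N_b$, and put $\NN=N_{at}+N_b$.

The traps $V_\alpha$ are continuous and tend to infinity at large distance. By adding a multiple of $\NN$ we may take them nonnegative. The interactions are
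\begin{equation}
v^\eps_{\alpha\beta}(\zz)=\eps^{-2}v_{\alpha\beta}(\zz/\eps),\qquad
w^\eps(\zz)=\eps^{-5/2}w(\zz/\eps).
\end{equation}
Here $v_{\alpha\beta}=v_{\beta\alpha}\ge0$ and $w$ are real, bounded, radial, and compactly supported. We assume that no $v_{\alpha\alpha}$ vanishes almost everywhere and that $|w|\le\text{const}\times v_{aa}$.

We consider the limit
\begin{equation}
\eps\to0,\qquad \eps L^{-3}N_{at}\to\nu_a>0,\qquad \eps L^{-3}N_b\to\nu_b>0 .
\label{limit}
\end{equation}
The densities are of order $1/\eps$ and the gas parameter is of order $\eps^2$. The interaction energy, conversion energy, and detuning per particle are all of order one. This is the narrow-resonance regime in which all three compete. The parameter $L$ measures the trap size in healing lengths.

Two-body scattering fixes the constants of the limiting theory. Let $a_{\alpha\beta}$ be the scattering length of $v_{\alpha\beta}$, and let $f_0$ solve $(-\nabla^2+v_{aa})f_0=0$ with $f_0\to1$ at infinity. We define
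\begin{equation}
c_{\alpha\beta}=\frac1{2m_\alpha}+\frac1{2m_\beta},\qquad
g_{\alpha\beta}=4\pi c_{\alpha\beta}a_{\alpha\beta},\qquad
\lambda=\int wf_0,\qquad
\Delta=\Delta_0-2\big\langle w,(-\nabla^2+v_{aa})^{-1}w\big\rangle .
\label{const}
\end{equation}
The last two are the usual dressed coupling and shifted detuning (see, e.g., Ref.~\cite{Naidon}). Changing the sign of $\psi_m$ if necessary, we take $\lambda\ge0$. Any $g_{\alpha\beta}>0$, $\lambda\ge0$, and $\Delta$ can be obtained from admissible potentials.

After the phases of the order parameters are optimized, the classical field energy of Ref.~\cite{SNWS} reads
\begin{align}
\mathcal G_L[n]&=\int d\rr\bigg[\sum_\alpha\Big(\frac{|\nabla\sqrt{n_\alpha}|^2}{2m_\alpha L^2}+V_\alpha n_\alpha\Big)+\mathcal E(n)\bigg],\\
\mathcal E(n)&=\frac12\sum_{\alpha,\beta}g_{\alpha\beta}n_\alpha n_\beta-2\lambda n_a\sqrt{n_m}+\Delta n_m .
\end{align}
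Let $e_L$ be its infimum under $\int(n_a+2n_m)=\nu_a$ and $\int n_b=\nu_b$. The value $L=\infty$ denotes the Thomas-Fermi functional, which has no gradient term.

For chemical potentials $\mu=(\mu_a,\mu_b)$, the local grand potential and the pressure are
\begin{equation}
\omega(n;\rr)=\mathcal E(n)+\sum_\alpha V_\alpha(\rr)n_\alpha-\mu_a(n_a+2n_m)-\mu_bn_b,\qquad
P(\rr)=-\min_{n\ge0}\omega(n;\rr).
\end{equation}
We call a profile \emph{regular} if it obeys the two constraints and, for some $\mu$, is the only minimizer of $\omega$ at almost every point. A regular profile is the unique minimizer of $\mathcal G_\infty$.

\begin{theorem}\label{T1}
Take the limit (\ref{limit}) with $L$ fixed, or with $L\to\infty$ at an arbitrary rate.

(i) $\eps L^{-3}E$ converges to $e_L$ in the first case and to $e_\infty$ in the second.

(ii) Suppose that $n$ is the unique minimizer of $\mathcal G_L$ in the first case, or a regular profile in the second. Let $\rho_\alpha(\rr)=\eps\langle\psi_\alpha^\dagger(L\rr)\psi_\alpha(L\rr)\rangle$ in normalized states with the prescribed $N_{at}$, $N_b$ and with energy $E+o(L^3/\eps)$. Then $\int\chi\rho_\alpha\to\int\chi n_\alpha$ for every bounded continuous $\chi$.

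(iii) As $L\to\infty$, $e_L\to e_\infty$. If a regular profile exists, the minimizers of $\mathcal G_L$ converge to it in the same sense.
\end{theorem}

The proof is given in section~\ref{S4} and appendices~\ref{AA}, \ref{AC}, and \ref{AD}. It uses no convexity of $\mathcal E$, which matters here because phase separation results from the lack of convexity.

\section{Phase separation and domain structures}\label{S3}

\subsection{Parameters}

In this section we assume $\lambda>0$ and
\begin{equation}
g_{aa}=g_{ab}=g_{bb}=g,\qquad g_{am}=g_{bm}=g_1,\qquad g_{mm}=g_2,\qquad g_1>s\equiv\sqrt{gg_2}.
\label{par}
\end{equation}
We also take $V_a=V_b=V$ and $V_m=2V$, where $\min V=0$ and each level set of $V$ has measure zero. Every harmonic trap, isotropic or not, is allowed.

Reference~\cite{SNWS} uses $g_1=\frac38(1+\kappa)g$ and $g_2=\frac12\kappa g$, where $\kappa>0$ is the ratio of the molecular and atomic radii. Since $g_1^2-s^2=g^2(9\kappa^2-14\kappa+9)/64>0$, eq.~(\ref{par}) covers every $\kappa$. The value $g_2=4g$ corresponds to $\kappa=8$.

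The results involve the amplitudes and detunings
\begin{equation}
x_\pm=\frac{\lambda}{g_1\mp s},\qquad
\Delta_1=-\frac{4\lambda^2}{2g_1-g_2},\qquad
\Delta_2=-2\lambda x_-,\qquad
\Delta_3=-2\lambda x_\infty-\frac{g_2-4g}2\,x_\infty^2,
\end{equation}
with $x_\infty=\lambda/(g_1-2g)$. We use $\Delta_1$ only for $g_2<4g$, and $\Delta_3$ and $x_\infty$ only for $g_2>4g$. Both $\Delta_1$ and $\Delta_3$ then lie below $\Delta_2$.

\subsection{Variational scheme}\label{S3B}

We first reduce the trapped problem to a local one. This step holds for general couplings and traps. The function $\mathcal E$ grows quadratically and is bounded below by a linear function [see eq.~(\ref{UU})]. Hence $P$ is continuous, nonnegative, and compactly supported.

The energy $e_\infty$ is convex in $\nu=(\nu_a,\nu_b)$. Indeed, given two profiles, we may use one on a set and the other on its complement. By Lyapunov's convexity theorem, the set can be chosen to give any convex combination of their energies and particle numbers.

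Let $\mu$ be a subgradient of $e_\infty$ at $\nu$. Then $e_\infty-\mu\cdot\nu$ is the unconstrained infimum of $\int\omega$, so
\begin{equation}
e_\infty=\mu\cdot\nu-\int P\,d\rr .
\label{dual}
\end{equation}
For any other chemical potentials the right-hand side is a lower bound on $e_\infty$, so $\mu$ maximizes it. If $\omega$ has a unique minimizer almost everywhere, the right-hand side is differentiable at $\mu$. The vanishing of its derivatives gives the two number constraints, and the local minimizers then form a regular profile.

\subsection{General property}

Under eq.~(\ref{par}), the local problem depends only on
\begin{equation}
u=\mu_a-V(\rr),\qquad h=\mu_b-\mu_a .
\end{equation}
Let $P_0(u)$ be the pressure when $n_b$ is restricted to zero, and let $u_0=\inf\{u:P_0(u)>0\}$. With $x=\sqrt{n_m}$ and $t_+=\max(t,0)$, minimization over $n_a$ gives
\begin{equation}
P_0(u)=\max_{x\ge0}\Big[\frac{\xi_+^2}{2g}+(2u-\Delta)x^2-\frac{g_2}2x^4\Big],\qquad
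\xi=u+2\lambda x-g_1x^2,\qquad n_a=\frac{\xi_+}g .
\label{P0}
\end{equation}
The pure $b$ gas has pressure $(u+h)_+^2/2g$. The two pressures are compared through
\begin{equation}
\eta(u)=\sqrt{2gP_0(u)}-u .
\end{equation}

\begin{proposition}\label{P1}
Assume eq.~(\ref{par}), $\lambda>0$, and $g_2\ne4g$.

(i) Every minimizer of $\omega$ is the vacuum or one of the phases $\ph A$, $\ph M$, $\ph B$. Phase $\ph B$ is the only minimizer if $\eta(u)<h$, and is not a minimizer if $\eta(u)>h$.

(ii) The problem with $n_b=0$ has a unique minimizer except at finitely many $u$. It is the vacuum for $u<u_0$, phase $\ph A$ on an interval $I=(u_-,u_+)$, and phase $\ph M$ elsewhere. For $g_2<4g$, $I$ is bounded, and it is empty exactly when $\Delta\le\Delta_1$. For $g_2>4g$, $I$ is nonempty and $u_+=\infty$. When $I$ is nonempty, $u_-=u_0$ exactly when $\Delta\ge\Delta_2$.

(iii) For $u\le u_0$, $\eta(u)=-u$. If $g_2<4g$ or $\Delta\ge\Delta_2$, then $\eta$ increases strictly for $u>u_0$. If $g_2>4g$ and $\Delta\le\Delta_3$, it decreases strictly everywhere. In the remaining case it decreases strictly up to a point $u_*\ge u_-$ and increases strictly beyond it.
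\end{proposition}

The proof is in appendix~\ref{AB}. Part (ii) is the known two-component phase diagram~\cite{RWP,Chen} along the line traced by the trap, and $x_\pm^2$ are its tricritical densities. Part (iii) is the new ingredient. It shows that the set $\{\eta<h\}$ occupied by the $b$ atoms is always an interval of $u$, and it locates that interval.

\subsection{Phase structures}

We describe a profile by listing its phases in order of increasing $V$.

\begin{theorem}\label{T2}
Assume eq.~(\ref{par}), $\lambda>0$, and $g_2\ne4g$. For every $\Delta$ and all $\nu_a,\nu_b>0$, there is a regular profile. Its interfaces are level sets of $V$, and its structure appears in the appropriate row of Table~\ref{tab}. In the fifth row, each listed structure occurs for some detuning in that row and suitable $\nu$. In the other rows, each listed structure occurs at every detuning in the row for suitable $\nu$.
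\end{theorem}

\begin{table}[ht]
\caption{All ground-state domain structures in a large trap, read from the center outward.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Molecular repulsion & Detuning & Structures\\ \hline
$g_2<4g$ ($\kappa<8$) & $\Delta\ge\Delta_2$ & $\ph{AB}$, $\ph{MAB}$, $\ph{MB}$\\
 & $\Delta_1<\Delta<\Delta_2$ & $\ph{AB}$, $\ph{MAB}$, $\ph{MB}$, $\ph{AMB}$, $\ph{MAMB}$\\
 & $\Delta\le\Delta_1$ & $\ph{MB}$\\ \hline
$g_2>4g$ ($\kappa>8$) & $\Delta\ge\Delta_2$ & $\ph{AB}$\\
 & $\Delta_3<\Delta<\Delta_2$ & $\ph{AB}$, $\ph{BM}$, $\ph{BAM}$, $\ph{ABM}$, $\ph{ABAM}$\\
 & $\Delta\le\Delta_3$ & $\ph{BM}$, $\ph{BAM}$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof is in appendix~\ref{AB}. By Theorem~\ref{T1}, these profiles are the limits of the quantum ground-state densities and of the global minimizers of the classical field energy. In a spherical trap the limiting profile is spherical, although no symmetry has been imposed.

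The densities are $n_b=(u+h)/g$ in $\ph B$ and $n_m=(2u-\Delta)/g_2$ in $\ph M$. In $\ph A$ they follow from the single local maximum of the quartic in eq.~(\ref{P0}). The interfaces of $\ph B$ lie at $\eta(u)=h$. The interfaces between $\ph A$ and $\ph M$ lie at the zeros of the elementary function
\begin{equation}
\Phi(u)=u+\begin{cases}
\lambda x_-+sy^2, & 0\le y\le x_-,\\
2\lambda y-g_1y^2, & x_-\le y\le x_+,\\
\lambda x_+-sy^2, & y\ge x_+,
\end{cases}
\qquad y^2=\frac{2u-\Delta}{g_2}.
\label{Phi}
\end{equation}

As an example, take $\kappa=2$, the value used in the figures of Ref.~\cite{SNWS}. In the first row of the table, the structure is $\ph{AB}$ if $\mu_a\le u_+$, $\ph{MB}$ if $h\ge\eta(u_+)$, and $\ph{MAB}$ otherwise. Equation~(\ref{Phi}) gives $u_+=\Delta+8\lambda^2/g$ whenever $\Delta\ge48\lambda^2/g$. The second row is the window
\begin{equation}
-\frac{16}5\,\frac{\lambda^2}g<\Delta<-\frac{16}{17}\,\frac{\lambda^2}g .
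\end{equation}
Here the molecular phase can appear twice, as the core and as a shell, which gives the quadruple domain $\ph{MAMB}$.

Two conclusions of Ref.~\cite{SNWS} have to be revised. First, the structures do depend qualitatively on $\kappa$. For $\kappa>8$, phase $\ph M$ never forms the core, and the molecules can surround the $b$ atoms. The reason is that the molecular repulsion per atom is $g_2/4$, which then exceeds $g$. Second, phase $\ph M$ has no detuning-independent lower limit on its density. For $\Delta<\Delta_2$ it is stable down to zero density.

\section{Effective interactions}\label{S4}

We return to general couplings and show how $\mathcal E$ arises from $H$. Below, $C$ denotes constants independent of $\eps$, of $L\to\infty$, and of the auxiliary parameters $K$, $k$, and $p$. We write $|n|=n_a+n_b+2n_m$.

\subsection{Exact formulation}

Put $q_{aa}=-2w/v_{aa}$, with $q_{aa}=0$ where $v_{aa}=0$, and put $q_{\alpha\beta}=0$ for all other pairs. Let $q^\eps_{\alpha\beta}=\eps^{-1/2}q_{\alpha\beta}(\cdot/\eps)$ and $\sigma_0=\frac12\int v_{aa}q_{aa}^2$. For a state $\Psi$, define the vectors
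\begin{equation}
F_{\alpha\beta}(\XX,\zz)=\psi_\alpha(\rr)\psi_\beta(\rr')\Psi,\qquad G(\XX)=\psi_m(\XX)\Psi,
\end{equation}
where $\XX$ is the center of mass of the pair and $\zz=\rr-\rr'$. Expanding the square verifies that
\begin{align}
H&=T+U+\sum_\alpha\int V_\alpha(\rr/L)\psi_\alpha^\dagger\psi_\alpha+(\Delta_0-\sigma_0)N_m,\label{HU}\\
\langle U\rangle&=\frac12\sum_{\alpha,\beta}\iint d\XX\,d\zz\;v^\eps_{\alpha\beta}\,\big\|F_{\alpha\beta}-q^\eps_{\alpha\beta}G\big\|^2 .\label{U}
\end{align}
Thus $H\ge-C\NN$, and any part of $U$ may be dropped in a lower bound.

The corresponding two-body problem is, for complex numbers $F$ and $G$,
\begin{equation}
Q_{\alpha\beta}(F,G)=\frac12\inf_{\zeta\in C_c^\infty}\int d\zz\,\Big[c_{\alpha\beta}|\nabla\zeta|^2+v_{\alpha\beta}|F+\zeta-q_{\alpha\beta}G|^2\Big].
\label{Q}
\end{equation}
Appendix~\ref{AA} shows that $Q_{\alpha\beta}=\frac12g_{\alpha\beta}|F|^2$, except that
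\begin{equation}
Q_{aa}=\tfrac12g_{aa}|F|^2+2\lambda\,\mathrm{Re}\,G^*F+\sigma|G|^2,\qquad \sigma=\sigma_0+\Delta-\Delta_0 .
\label{Qaa}
\end{equation}
These forms are nonnegative, so
\begin{equation}
\UU(n)\equiv\sum_{\alpha,\beta}Q_{\alpha\beta}\big(\sqrt{n_\alpha n_\beta},-\sqrt{n_m}\big)=\mathcal E(n)+(\sigma_0-\Delta_0)n_m\ge0 .
\label{UU}
\end{equation}
We use the same symbol $Q_{\alpha\beta}$ when $F$ and $G$ are vectors in a Hilbert space.

\subsection{The single-mode model}

We adapt the cell method of Refs.~\cite{Dyson,LY}. Fix $K\ge1$ and divide space into cubic cells of side $\ell=(K\eps)^{1/3}$. A typical cell holds a number of particles of order $K$, which stays bounded as $\eps\to0$. Put $R=\eps^{1/2}$, so that $\eps\ll R\ll\ell$.

Call a particle \emph{crowded} if another particle of its cell lies within distance $R$. As in Ref.~\cite{LS}, only the kinetic energy near other particles is used to build up the scattering length. We write $T=T_{\rm cr}+T_{\rm iso}$ for the kinetic energies of the crowded and the remaining particles.

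For a cell $\Gamma$, let $T^\Gamma$, $T^\Gamma_{\rm cr}$, $N^\Gamma=(N_a^\Gamma,N_b^\Gamma,N_m^\Gamma)$, and $\NN^\Gamma=|N^\Gamma|$ refer to the particles in $\Gamma$. Let $\Gamma'$ be the set of points of $\Gamma$ farther than $R$ from its boundary, and let $U^\Gamma$ be the part of eq.~(\ref{U}) with $\XX\in\Gamma'$. All these quadratic forms act on the Fock space of the cell, with Neumann conditions, and conserve $\NN^\Gamma$.

\begin{lemma}\label{L1}
On states with $\NN^\Gamma\le M$,
\begin{equation}
T^\Gamma_{\rm cr}+U^\Gamma\ge K\,\UU(N^\Gamma/K)-CK^{-1/2}\NN^\Gamma-o(1)\,(\NN^\Gamma+T^\Gamma).
\end{equation}
Here $C$ is independent of $M$, and $o(1)\to0$ as $\eps\to0$ at fixed $K$ and $M$.
\end{lemma}

\noindent\emph{Proof.} The vacuum sector is trivial, so let $\Psi$ be normalized with $1\le\NN^\Gamma\le M$. Let $\Pi(\XX)$ project onto configurations of the cell with no particle within $2R$ of $\XX$.

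Consider the pairs with $|\zz|<R$ that have no third particle within $2R$ of their center of mass. Both members of such a pair are crowded, and no particle belongs to two such pairs. The kinetic energy of a pair is at least that of its relative motion. Therefore
\begin{equation}
\langle T^\Gamma_{\rm cr}+U^\Gamma\rangle\ge\frac12\sum_{\alpha,\beta}\int_{\Gamma'}d\XX\int_{|\zz|<R}d\zz\,
\Big[c_{\alpha\beta}\|\Pi\nabla_\zz F_{\alpha\beta}\|^2+v^\eps_{\alpha\beta}\|\Pi(F_{\alpha\beta}-q^\eps_{\alpha\beta}G)\|^2\Big].
\end{equation}
Let $\bar F_{\alpha\beta}(\XX)$ be the mean of $F_{\alpha\beta}$ over the shell $R/2<|\zz|<R$. By the two-body inequality (\ref{Dyson}), the right-hand side is at least
\begin{equation}
\mathcal Q[\Psi]=\sum_{\alpha,\beta}\int_{\Gamma'}d\XX\;Q_{\alpha\beta}\big(\sqrt\eps\,\Pi\bar F_{\alpha\beta},\Pi G\big).
\end{equation}
This is a nonnegative quadratic form. By the Schwarz inequality, its norm is at most $C_M(1+\eps R^{-3})$.

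Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the component with all particles in the constant orbital. The Neumann gap gives $\|\Psi_1\|^2\le C\ell^2\langle T^\Gamma\rangle$. Hence $\mathcal Q[\Psi_1]\le C_{K,M}\,\eps^{1/6}\langle T^\Gamma\rangle$.

Let $d_\alpha$ annihilate the constant orbital. For $\Psi_0$ we have $\sqrt\eps\,\bar F_{\alpha\beta}=\ell^{-3/2}K^{-1/2}d_\alpha d_\beta\Psi_0$ and $G=\ell^{-3/2}d_m\Psi_0$. Since $R/\ell\to0$, replacing $\Pi$ by one and $\Gamma'$ by $\Gamma$ changes $\mathcal Q[\Psi_0]$ by $o(1)$. Thus $\mathcal Q[\Psi_0]=\langle\Psi_0,H_K\Psi_0\rangle+o(1)$, with the single-mode Hamiltonian
\begin{equation}
H_K=\frac1{2K}\sum_{\alpha,\beta}g_{\alpha\beta}\,d_\alpha^\dagger d_\beta^\dagger d_\beta d_\alpha
+\frac\lambda{\sqrt K}\big(d_m^\dagger d_a^2+\text{h.c.}\big)+\sigma d_m^\dagger d_m .
\end{equation}

In the number basis, the row sums of $d_m^\dagger d_a^2+\text{h.c.}$ are
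\begin{equation}
\sqrt{N_a(N_a-1)(N_m+1)}+\sqrt{(N_a+2)(N_a+1)N_m}\le2N_a\sqrt{N_m}+N_a+2N_m .
\end{equation}
A symmetric matrix with nonnegative entries is bounded below by minus the diagonal matrix of its row sums. It follows that $H_K\ge K\UU(N^\Gamma/K)-CK^{-1/2}\NN^\Gamma$.

The last expression is a bounded function of the particle numbers. Its expectations in $\Psi_0$ and $\Psi$ therefore differ by $O(\|\Psi_1\|^2)$. Finally, $\mathcal Q[\Psi]\ge(1-\theta)\mathcal Q[\Psi_0]-\theta^{-1}\mathcal Q[\Psi_1]$, and the choice $\theta=\eps^{1/12}$ completes the proof.\hfill$\square$

\medskip
To sum over the cells, define the step functions $\hat n_\alpha=N^\Gamma_\alpha/K$ on $\Gamma$, so that $\int\hat n_\alpha=\eps N_\alpha$. Let $\EE$ denote the average over particle configurations with weight $|\Psi|^2$. Choose a continuous, compactly supported function $\UU_p$ with $0\le\UU_p\le\UU$ and $\UU_p=\UU$ for $|n|\le p$.

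We apply Lemma~\ref{L1} to the sectors where $\UU_p$ can be nonzero, and use positivity in the others. For every state this gives
\begin{equation}
\eps\langle T_{\rm cr}+U\rangle\ge\EE\int\UU_p(\hat n)\,d\rr-\big(CK^{-1/2}+o(1)\big)\,\eps\langle\NN+T\rangle ,
\label{cell}
\end{equation}
where $o(1)\to0$ at fixed $K$ and $p$, uniformly in the state and in $L$. The form $T_{\rm iso}$ has not been used. In appendix~\ref{AD} it supplies the gradient term of $\mathcal G_L$.

\subsection{Comparison}

The single-channel model eliminates the molecules and replaces $g_{aa}$ by $\tilde g=g-2\lambda^2/\Delta$. For $\Delta>2\lambda^2/g$ it gives $P_0=u_+^2/2\tilde g$, where $u_+$ here means the positive part of $u$. Then $\eta=(\sqrt{g/\tilde g}-1)u$ for $u>0$. This function is increasing, so the model yields only the structure $\ph{AB}$. The other eight structures all contain phase $\ph M$ and require the molecules as an independent component.

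\section{Summary and perspective}\label{S5}

We have derived the atom-molecule Gross-Pitaevskii energy from the quantum Hamiltonian in the dilute narrow-resonance limit. For large traps we have found all the ground-state structures of the model of Ref.~\cite{SNWS} with $\kappa\ne8$. There are nine, with at most four domains, and the $b$ atoms always occupy a single domain.

The classification is asymptotic in the trap size. We give no convergence rate, so we do not claim that every thin shell in Table~\ref{tab} is resolved at the particle numbers of Ref.~\cite{SNWS}. The limit theorem concerns energies and densities, and it does not address off-diagonal order, broad resonances, or inelastic losses.

At $g_2=4g$, the function $\eta$ is constant in phase $\ph M$, and the bulk energy no longer always decides the arrangement of $\ph M$ and $\ph B$. Interface energies should then control the structure. This case and the miscible case $g_1\le s$ are covered by Theorem~\ref{T1}(i), but their profiles remain to be classified.

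\appendix

\section{Feshbach resonance}\label{AA}

For $q_{\alpha\beta}=0$, eq.~(\ref{Q}) is the variational definition of the scattering length. For the pair $aa$, the infimum is unchanged if $\zeta$ ranges over the closure of $C_c^\infty$ in the norm $\|\nabla\zeta\|_2$. Write $F+\zeta=Ff_0+\zeta'$. Since $f_0$ solves the zero-energy equation, the expression to be minimized, including the factor $\frac12$, is
\begin{equation}
\tfrac12g_{aa}|F|^2+\tfrac12\langle\zeta',(-\nabla^2+v_{aa})\zeta'\rangle+2\,\mathrm{Re}\,G^*\Big(\lambda F+\int w\zeta'\Big)+\sigma_0|G|^2 .
\end{equation}
The minimum is at $\zeta'=-2G(-\nabla^2+v_{aa})^{-1}w$, which gives eq.~(\ref{Qaa}). The minimizer is radial and linear in $(F,G)$.

We next prove a two-channel version of Dyson's lemma. Drop the species labels. Let $F(\zz)$ be an $H^1$ function on the ball $|\zz|<R$, and let $G$ be constant. For small $\eps$,
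\begin{equation}
\frac12\int_{|\zz|<R}\Big[c\|\nabla F\|^2+v^\eps\|F-q^\eps G\|^2\Big]\ge Q\big(\sqrt\eps\,\bar F,G\big),
\label{Dyson}
\end{equation}
where $\bar F$ is the mean of $F$ over $R/2<|\zz|<R$.

It suffices to treat scalar functions, by expansion in an orthonormal basis. Since $v$ and $q$ are radial, replacing $F$ by its spherical average lowers the left-hand side and leaves $\bar F$ unchanged. For $R/2<t<R$, replace the resulting radial function by the constant $F(t)$ outside radius $t$. This lowers the integral again. After the rescaling $\zz\to\eps\zz$, the function is admissible in eq.~(\ref{Q}), so the left-hand side is at least $Q(\sqrt\eps F(t),G)$. Averaging over $t$ with weight $t^2$ and using the convexity of $Q$ proves eq.~(\ref{Dyson}).

\section{Stability conditions}\label{AB}

\subsection{Segregation}

With $n_t=n_a+n_b$, the grand potential is
\begin{equation}
\omega=\frac g2n_t^2-(u-g_1x^2)n_t-2\lambda xn_a-hn_b+\frac{g_2}2x^4-(2u-\Delta)x^2 .
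\end{equation}
A minimizer with $n_a>0$ has $x>0$, because $\partial_x\omega=-2\lambda n_a<0$ at $x=0$.

Suppose a minimizer has $n_a>0$ and $n_b>0$. At fixed $n_t$ and $x$, $\omega$ is affine in $n_a$, so the whole segment consists of minimizers. Then $\partial_x\omega$ must vanish along the segment, although it has slope $-2\lambda$ in $n_a$. This is impossible.

A minimizer with $n_a=0$ and $n_b,n_m>0$ is also impossible, since the Hessian in $(n_b,n_m)$ has determinant $s^2-g_1^2<0$. Comparing $P_0$ with $(u+h)_+^2/2g$ now proves Proposition~\ref{P1}(i).

\subsection{The interval of phase $\ph A$}

The pure molecular gas has pressure $P_m=(2u-\Delta)_+^2/2g_2$. Define $I=\{u:P_0>P_m\}$. For $u\ge\Delta/2$, the bracket in eq.~(\ref{P0}) equals
\begin{equation}
P_m+\frac1{2g}\Big[\xi_+^2-s^2(x^2-y^2)^2\Big].
\end{equation}
Hence $u\in I$ exactly when $\max_x(\xi-s|x^2-y^2|)>0$. If this maximum is negative, the minimizer is uniquely $x=y$, $n_a=0$.

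The function $\xi-s|x^2-y^2|$ is jointly concave in $(x^2,u)$. Its maximum is attained at the point of $[x_-,x_+]$ nearest to $y$ and equals $\Phi(u)$ of eq.~(\ref{Phi}). Thus $\Phi$ is concave. Its initial value is $\Phi(\Delta/2)=(\Delta-\Delta_2)/2$. As a function of $y^2$, its initial slope is $g_2/2+s$ and its final slope is $g_2/2-s$. It is nowhere locally constant, so it has at most two zeros.

For $g_2>4g$ the final slope is positive, and $\Phi$ increases to infinity. For $g_2<4g$ the final slope is negative. The maximum of $\Phi$ is then at $y=2\lambda/(2g_1-g_2)$ and equals $(\Delta-\Delta_1)/2$.

For $u<\Delta/2$ we have $P_m=0$, and $P_0$ is nondecreasing. This part of $I$ is therefore $(u_0,\Delta/2)$ if $\Delta>\Delta_2$. Otherwise it is empty and $u_0=\Delta/2$. For $u<u_0$ the vacuum is the only minimizer, since a nonzero minimizer would make $P_0$ positive at every larger $u$.

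For $u\in I$, a maximizer in eq.~(\ref{P0}) has $\xi>0$ and $x>0$. It is thus a local maximum of a quartic with leading coefficient $(g_1^2-s^2)/2g>0$. Such a quartic has at most one local maximum. This proves Proposition~\ref{P1}(ii). It also shows that $x(u)$ is continuous on $I$ and that $P_0$ is continuously differentiable there.

\subsection{The position of phase $\ph B$}

For $u>u_0$, the derivative $\eta'$ has the sign of
\begin{equation}
S=gP_0'^2-2P_0,\qquad P_0'=n_a+2x^2>0 .
\end{equation}
The stationarity conditions give
\begin{gather}
2P_0=gn_a^2+2g_1n_ax^2+g_2x^4-2\lambda n_ax,\\
n_a\big[\lambda-(g_1-2g)x\big]=x\big[\Delta+4\lambda x-(2g_1-g_2)x^2\big].\label{stat}
\end{gather}
In both phases $\ph A$ and $\ph M$ we therefore have
\begin{equation}
S=2n_ax\big[\lambda-(g_1-2g)x\big]+(4g-g_2)x^4 .
\label{S}
\end{equation}
In phase $\ph M$, $S$ has the sign of $4g-g_2$.

At fixed $x$ with $\xi>0$, the bracket in eq.~(\ref{P0}) is $u^2/2g$ plus an affine function of $u$. Hence $P_0-u^2/2g$ has a local supporting line at every point of $I$ and is convex there. Its derivative
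\begin{equation}
J=P_0'-\frac ug=\frac{2\lambda x-(g_1-2g)x^2}g
\end{equation}
is nondecreasing. Since $dS=2gP_0'\,dJ$, the function $S$ is nondecreasing on $I$.

Moreover, $S$ has at most one zero in $I$. If $S$ is constant on a subinterval, so is $J$, and so is $x$ by continuity. Then $n_a=\xi/g$ varies, and eq.~(\ref{stat}) forces $\lambda-(g_1-2g)x=0$. Equation~(\ref{S}) now gives $S=(4g-g_2)x^4\ne0$.

If $u_-=u_0$, then $S(u_0+0)=gP_0'(u_0+0)^2\ge0$. If $u_->u_0$ and $g_2<4g$, then $S(u_-+0)\ge S(u_--0)>0$, because $P_0$ is convex. In both cases $\eta$ increases strictly on $I$. Together with the sign of $S$ in phase $\ph M$, this proves the increasing case of Proposition~\ref{P1}(iii).

Now let $g_2>4g$ and $\Delta<\Delta_2$. Then $g_1>2g$, and $\eta$ decreases up to $u_-$. As $u\to\infty$, $J$ is bounded below, so $x$ is bounded and $n_a\to\infty$. Equation~(\ref{stat}) gives $x\to x_\infty$. Substituting eq.~(\ref{stat}) into eq.~(\ref{S}), we obtain
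\begin{equation}
\lim_{u\to\infty}S=2x_\infty^2(\Delta-\Delta_3).
\end{equation}
Thus $S$ eventually becomes positive exactly when $\Delta>\Delta_3$. This completes the proof of Proposition~\ref{P1}.

\subsection{Enumeration}

We now prove Theorem~\ref{T2}. The equation $\eta(u)=h$ has at most two roots, so the minimizer of $\omega$ is unique except at finitely many $u$. By section~\ref{S3B}, a regular profile exists. Conversely, any $(\mu_a,h)$ that gives positive particle numbers yields the regular profile for those numbers. The trap samples all $u\le\mu_a$, so it remains to vary $\mu_a$ and $h$.

Suppose first that $\eta$ increases for $u>u_0$. Positivity of $\nu_a$ and $\nu_b$ requires $\ph B$ to occupy an interval $(-h,u_b)$ with $u_0<u_b<\mu_a$. The core $(u_b,\mu_a)$ can be any bounded interval with $u_b>u_0$. By Proposition~\ref{P1}(ii), the phases above $u_0$, in order of decreasing $u$, are $\ph{MA}$, $\ph{MAM}$, $\ph M$, and $\ph A$ in the first four rows of the table, respectively. The core is any consecutive part of this sequence, and $\ph B$ surrounds it. This gives the first four rows.

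In the last two rows, $\ph M$ occupies $(u_0,u_-)$ and $\ph A$ occupies $(u_-,\infty)$ before the $b$ atoms are added. If $\Delta\le\Delta_3$, phase $\ph B$ takes a half-line $u>u_b$, where $u_b>u_0$ is arbitrary. This gives $\ph{BM}$ and $\ph{BAM}$.

If $\Delta_3<\Delta<\Delta_2$, phase $\ph B$ takes an interval $(u_1,u_2)$ with $u_-<u_2\le\infty$. For $u_1\le u_0$ the structure is $\ph{AB}$. For $u_0<u_1\le u_-$ it is $\ph{BM}$ or $\ph{ABM}$. For $u_1>u_-$ it is $\ph{BAM}$ or $\ph{ABAM}$.

All five occur, because $\eta$ and $\Phi$ depend continuously on $\Delta$. At $\Delta=\Delta_2$, fix $u'>u_0$, so that $\eta(u')>\eta(u_0)$. For $\Delta$ slightly smaller, $u'\in I$ and $\eta(u_-)<\eta(u_0)<\eta(u')$. Choosing $h$ in either of these two gaps, and varying $\mu_a$, gives $\ph{AB}$, $\ph{BM}$, and $\ph{ABM}$.

At $\Delta=\Delta_3$, fix $u'<u''$ in $I$, so that $\eta(u')>\eta(u'')$. This persists for $\Delta$ slightly larger, and hence $u_*>u_-$. Choosing $h$ slightly above $\eta(u_*)$ gives $\ph{BAM}$ and $\ph{ABAM}$.

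\section{Trial states}\label{AC}

We prove the upper bounds in Theorem~\ref{T1}(i). The states are coherent states with one correlated pair, a truncation of the pair states used in Ref.~\cite{ESY}.

Let $\phi_\alpha$ be real, smooth, and compactly supported. By appendix~\ref{AA}, there are real radial functions $\zeta^{(1)}_{\alpha\beta},\zeta^{(2)}_{\alpha\beta}\in C_c^\infty$, symmetric in the labels, for which $F\zeta^{(1)}_{\alpha\beta}+G\zeta^{(2)}_{\alpha\beta}$ attains eq.~(\ref{Q}) up to an arbitrarily small multiple of $|F|^2+|G|^2$. Put
\begin{align}
\zeta_{\alpha\beta}(\XX,\zz)&=\phi_\alpha(\XX)\phi_\beta(\XX)\zeta^{(1)}_{\alpha\beta}(\zz)+\phi_m(\XX)\zeta^{(2)}_{\alpha\beta}(\zz),\\
\Xi&=\Omega+\frac1{2\eps}\sum_{\alpha,\beta}\iint d\rr\,d\rr'\,\zeta_{\alpha\beta}(\XX,\zz/\eps)\,\psi^\dagger_\alpha(\rr)\psi^\dagger_\beta(\rr')\Omega ,
\end{align}
where $\Omega$ is the vacuum. Then $\|\Xi-\Omega\|$ and $\|\psi_\alpha(\rr)\Xi\|$ are $O(\eps^{1/2})$, uniformly in $\rr$. Let $D$ be the unitary displacement with $D^\dagger\psi_\alpha D=\psi_\alpha+\eps^{-1/2}\phi_\alpha$, and take $\Psi=D\Xi/\|\Xi\|$.

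On the support of $v^\eps_{\alpha\beta}$, direct substitution gives
\begin{equation}
D^\dagger\big(F_{\alpha\beta}-q^\eps_{\alpha\beta}G\big)
=\eps^{-1}\big[\phi_\alpha\phi_\beta+\zeta_{\alpha\beta}-q_{\alpha\beta}\phi_m\big]\Omega+O(\eps^{-1/2}).
\end{equation}
The bracket is evaluated at $(\XX,\zz/\eps)$, and both sides vanish for $\XX$ outside a bounded set. In the kinetic energy the cross terms vanish, because $\Xi$ contains only even particle numbers. Since $\int v^\eps_{\alpha\beta}=O(\eps)$, we find
\begin{equation}
\eps\langle T+U\rangle\to\sum_\alpha\int\frac{|\nabla\phi_\alpha|^2}{2m_\alpha}
+\frac12\sum_{\alpha,\beta}\iint d\XX\,d\zz\Big[c_{\alpha\beta}|\nabla_\zz\zeta_{\alpha\beta}|^2+v_{\alpha\beta}\big|\phi_\alpha\phi_\beta+\zeta_{\alpha\beta}-q_{\alpha\beta}\phi_m\big|^2\Big].
\end{equation}
For $\phi_a,\phi_b\ge0$ and $\phi_m\le0$, the last term is arbitrarily close to $\int\UU(\phi^2)$. Also, $\eps\langle\psi^\dagger_\alpha\psi_\alpha\rangle\to\phi_\alpha^2$ uniformly, and $\|(\eps N_\alpha-\int\phi_\alpha^2)\Psi\|=O(\eps^{1/2})$.

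For fixed $L$, choose a nearly minimizing profile whose square roots are smooth and compactly supported. Multiply the profile by $1-\delta$, dilate it by $L$, and use the state above.

For $L\to\infty$, choose a nearly minimizing profile that is constant on finitely many cubes and zero elsewhere, and multiply it by $1-\delta$. Fill the dilated cubes with blocks of a fixed large side $\Lambda$. In each block use the state above, with a constant $\phi$ cut off smoothly within unit distance of the boundary and vanishing near it. Take the tensor product over the blocks.

The blocks do not interact. Up to translation there are finitely many block states, so all errors per volume are uniform in $L$. The cutoffs change the energy and particle numbers per volume by $O(1/\Lambda)$, and we choose $\Lambda$ so that this is much smaller than $\delta$.

It remains to fix the particle numbers. In both constructions, with probability tending to one, $N_{at}$ and $N_b$ lie between $1-2\delta$ and $1$ times their prescribed values. The operator $H+C\NN$ is nonnegative and conserves both numbers. Hence the state has a component with sharp numbers in this range whose mean value of $H+C\NN$ is at most $1+o(1)$ times the original one.

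We add the missing atoms in an uncorrelated state, using a fixed smooth orbital dilated by $L$ and supported away from the gas. This costs $O(\delta L^3/\eps)$, since $\int v^\eps_{\alpha\beta}=O(\eps)$. Letting $\delta\to0$ and then improving the profile proves the upper bounds.

\section{Lower bounds}\label{AD}

Let $\Psi$ have the prescribed particle numbers and energy $E+o(L^3/\eps)$. The upper bound and eq.~(\ref{HU}) show that its kinetic energy, its trap energy, $\langle U\rangle$, and $\NN$ are all at most $CL^3/\eps$. Let $\bar V_\alpha$ be the step function equal to the minimum of $V_\alpha(\rr/L)$ on each cell.

\subsection{Large traps}

We first show that few particles lie in overfull cells. For $p\ge4$, large $K$, and small $\eps$,
\begin{equation}
\EE\int|\hat n|\,1_{\{|\hat n|>p\}}\le\frac Cp\,\eps\langle T+U+\NN\rangle\le\frac{CL^3}p .
\label{over}
\end{equation}

The inequality $\|F-qG\|^2\ge\frac12\|F\|^2-q^2\|G\|^2$ bounds $U^\Gamma+\sigma_0N_m^\Gamma$ below by the purely repulsive interaction with potentials $v_{\alpha\alpha}/2$. Let $\epsilon_\alpha(j)$ be the ground-state energy of $j$ particles of species $\alpha$ in the cell with this interaction. Lemma~\ref{L1} with $w=0$ gives $\epsilon_\alpha(j)\ge c\,j^2/K$ for fixed $j\ge K$ and small $\eps$. Here $K$ is large, and $c>0$ is independent of $j$ and $K$.

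As in Ref.~\cite{LY}, $\epsilon_\alpha$ is superadditive, because the interaction is nonnegative and the bosonic ground state is the absolute one. Therefore $\epsilon_\alpha(j')\ge\lfloor j'/j\rfloor\epsilon_\alpha(j)\ge c\,jj'/2K$ for $j'\ge j$. If $\NN^\Gamma>pK$, some species has $j'\ge\NN^\Gamma/4$ particles. Taking $j=\lceil pK/4\rceil$ bounds the energy of the cell below by $cp\,\NN^\Gamma/32$, which proves eq.~(\ref{over}).

Now choose $\mu$ as in eq.~(\ref{dual}), and let $\bar P\ge0$ be the pressure computed with $\bar V_\alpha$. For every $n$,
\begin{equation}
\UU_p(n)+(\Delta_0-\sigma_0)n_m+\sum_\alpha\bar V_\alpha n_\alpha-\mu_a(n_a+2n_m)-\mu_bn_b\ge-\bar P-C|n|\,1_{\{|n|>p\}} .
\end{equation}
Since $L^{-3}\int\bar P\to\int P$, eqs.~(\ref{HU}), (\ref{cell}), and (\ref{over}) give
\begin{equation}
\liminf\,\eps L^{-3}E\ge\mu\cdot\nu-\int P-\frac Cp-\frac C{\sqrt K}.
\end{equation}
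Letting $p,K\to\infty$ and using eq.~(\ref{dual}) proves the lower bound.

\subsection{Traps of fixed size}

We may take $L=1$, after redefining $V_\alpha$ and $\nu$. Fix a large integer $k$ and set $K=k^2$ and $p=k$. Let $j\ge0$ be a smooth even function with integral one, supported in $|\rr|<1/k$. For each configuration define
\begin{equation}
\tilde n_\alpha(\rr)=\eps\sum_{i\in\alpha}j(\rr-\rr_i),\qquad
\varphi_\alpha=\sqrt{\tilde n_\alpha+1/k}-\sqrt{1/k}.
\end{equation}
In the next two steps we treat one species at a time, drop its label, and let $\eps\to0$ at fixed $k$.

\emph{Gradient energy.} We claim the following configuration-wise variant of the Hoffmann-Ostenhof inequality~\cite{HO}:
\begin{equation}
\eps\langle T_{\rm iso}\rangle\ge\EE\sum_\alpha\int\frac{|\nabla\varphi_\alpha|^2}{2m_\alpha}-o(1).
\label{grad}
\end{equation}
Put $\mathbf b=\nabla\tilde n/[2(\tilde n+1/k)]$ and $\mathbf B=j*\mathbf b$. These fields are bounded at fixed $k$. In each particle-number sector we have the pointwise inequality
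\begin{equation}
|\nabla_i\Psi|^2\ge\mathbf B(\rr_i)\cdot\nabla_i|\Psi|^2-|\mathbf B(\rr_i)|^2|\Psi|^2 .
\end{equation}
We integrate it over the configurations in which particle $i$ is not crowded.

With the other particles fixed, the crowded positions of $i$ have volume at most $C\NN R^3\le C\eps^{1/2}$. The H\"older and Sobolev inequalities in $\rr_i$ then give $\int_{\rm cr}|\Psi|^2\le C\eps^{1/3}\int|\nabla_i\Psi|^2$. Extending the right-hand side to all configurations thus costs at most $C_k\eps^{1/6}\langle T\rangle$, after summation over $i$.

We now integrate by parts. The dependence of the field $\mathbf B$ on $\rr_i$ through $\tilde n$ contributes $O(\eps)$ per particle and is negligible. Since $|\mathbf B|^2\le j*|\mathbf b|^2$, the remaining terms obey
\begin{equation}
\eps\sum_i\big[-\nabla\cdot\mathbf B-|\mathbf B|^2\big](\rr_i)\ge\int\big(\mathbf b\cdot\nabla\tilde n-|\mathbf b|^2\tilde n\big)\ge\int|\nabla\varphi|^2 .
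\end{equation}
This proves eq.~(\ref{grad}).

\emph{Comparison of the two densities.} We claim that
\begin{equation}
\EE\int\big(|\hat n-\tilde n|-1/k\big)_+\le C/k+o(1).
\label{close}
\end{equation}
Let $\Theta$ be the function $k(\hat n-\tilde n)$ truncated to $[-1,1]$. The integrand in eq.~(\ref{close}) is at most $\Theta(\hat n-\tilde n)$. With $\Gamma_i$ the cell containing $\rr_i$,
\begin{equation}
\int\Theta\,(\hat n-\tilde n)=\eps\sum_i\int d\rr\,\Theta(\rr)\big[\ell^{-3}1_{\Gamma_i}(\rr)-j(\rr-\rr_i)\big].
\end{equation}

Let $\Theta_i$ be defined like $\Theta$, but with particle $i$ omitted. Then $\|\Theta-\Theta_i\|_\infty\le k(K^{-1}+\eps\|j\|_\infty)$. Replacing $\Theta$ by $\Theta_i$ in the $i$th term therefore costs $C/k+o(1)$ in total.

The function $\Theta_i$ does not depend on $\rr_i$. Integration over $\rr_i$ with weight $|\Psi|^2$ pairs it with the difference between the cell average of $|\Psi|^2$ and $j*|\Psi|^2$. By the $L^1$ Poincar\'e inequality, the result is at most $C(\ell+1/k)\int d\rr_i\,\big|\nabla_i|\Psi|^2\big|$. The Schwarz inequality bounds the total by $C(\ell+1/k)\,\eps\sqrt{\NN\langle T\rangle}\le C(\ell+1/k)$. This proves eq.~(\ref{close}).

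\emph{Passage to the limit.} Let $k\to\infty$ so slowly that all the $o(1)$ terms still vanish. We have $0\le\tilde n-\varphi^2\le2\sqrt{\tilde n/k}$. Also, the bound on the trap energy makes the mean mass outside a large ball uniformly small. Equation~(\ref{close}) therefore gives $\EE\|\hat n_\alpha-\varphi_\alpha^2\|_1\to0$.

Equations~(\ref{HU}), (\ref{cell}), and (\ref{grad}) give $\eps\langle H\rangle\ge\EE Y-o(1)$, where
\begin{equation}
Y=\int\bigg[\sum_\alpha\Big(\frac{|\nabla\varphi_\alpha|^2}{2m_\alpha}+\bar V_\alpha\hat n_\alpha\Big)+\UU_k(\hat n)+(\Delta_0-\sigma_0)\hat n_m\bigg]\ge-C .
\end{equation}
By Markov's inequality, we can select one configuration for each $\eps$ such that $Y\le\EE Y+o(1)$ and $\|\hat n_\alpha-\varphi_\alpha^2\|_1\to0$.

For these configurations, $\varphi$ is bounded in $H^1$ and $\int\bar V_\alpha\hat n_\alpha$ is bounded. By Rellich's theorem, along a subsequence $\varphi\to\sqrt n$ weakly in $H^1$, and $\hat n\to n$ in $L^1$ and almost everywhere. The limit $n$ obeys both constraints. Weak lower semicontinuity and Fatou's lemma give $\liminf Y\ge\mathcal G_1[n]\ge e_1$. This completes the proof of Theorem~\ref{T1}(i).

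\subsection{Densities}

We use the standard perturbation argument, as in Ref.~\cite{LSY}. Replace one $V_\alpha$ by $V_\alpha+t\chi$, and let $e(t)$ be the corresponding limiting energy. The variational principle and Theorem~\ref{T1}(i) give
\begin{equation}
\liminf\;t\int\chi\rho_\alpha\ge e(t)-e(0).
\label{Gr}
\end{equation}
It suffices to show that $e(t)-e(0)\ge t\int\chi n_\alpha-o(|t|)$, and then to use both signs of $t$.

For fixed $L$, the compactness argument above shows that the perturbed functional has a minimizer $n^t$. It also shows that $n^t\to n$ in $L^1$ as $t\to0$, by uniqueness of $n$. The claim follows from $e(t)\ge e(0)+t\int\chi n^t_\alpha$.

For $L=\infty$, take the $\mu$ of the regular profile and let $P_t$ be the perturbed pressure. Then $e(t)\ge\mu\cdot\nu-\int P_t$, with equality at $t=0$. Wherever the local minimizer is unique, $\partial_tP_t=-\chi n_\alpha$ at $t=0$. The difference quotients are bounded and have a common compact support, so dominated convergence proves the claim. This establishes part (ii).

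Finally, $\mathcal G_L\ge\mathcal G_\infty$, and smooth compactly supported trial profiles give $\limsup e_L\le e_\infty$. Hence $e_L\to e_\infty$. Equation~(\ref{Gr}) then also holds with the minimizers of $\mathcal G_L$ in place of $\rho$, which proves part (iii).

\end{document}
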